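\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\poly}{\mathrm{poly}(n)}
\DeclareMathOperator*{\avg}{avg}

\begin{document}
\title{Optimal Watermark Embedding and Detection Under General Attacks\\ with Unlimited Detection Resources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Neyman--Pearson problem of watermark embedding and detection is considered for a finite-alphabet memoryless covertext and an attacker who may use any channel that meets a distortion constraint. Merhav and Sabbag solved this problem for detectors that see only the joint type of the forgery and a binary watermark. We remove that restriction and find the optimal trade-off between the two error exponents over all keys, embedders and detectors. It is a single-letter expression with one auxiliary random variable of bounded cardinality. The gain can be unbounded: in a binary example, the optimal false-negative probability decays superexponentially, while that of every joint-type detector tends to one. The main step is the converse. We construct forgeries that depend almost continuously on a vector of Lagrange multipliers, and then apply a fixed-point argument. The optimal trade-off for deterministic watermarks is found as well.
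\end{abstract}

\section{Introduction}

In zero-bit watermarking, a detector has to decide whether a sequence has been marked. A memoryless source emits a covertext $\bx=(x_1,\ldots,x_n)$. Under hypothesis $H_1$, an embedder uses a secret key to turn $\bx$ into a nearby stegotext $\by$. Under $H_0$, $\by=\bx$. An attacker then replaces $\by$ by a nearby forgery $\bz$, and the detector, which has the key but not the covertext, observes $\bz$. The goal is to minimize the false-negative probability while keeping the false-positive probability below $e^{-n\lambda}$, both under the worst attack.

Merhav and Sabbag \cite{MS} posed this problem and noted that the joint optimization of the embedder and the detector appears hard. They therefore took the key to be a binary sequence $\bu$ and confined the detector to the joint empirical distribution of $\bu$ and $\bz$. Within this class they found the optimal strategies, first without attacks \cite[Theorem~1]{MS} and finally under general distortion-constrained attacks \cite[Theorem~5 and Corollary~2]{MS}. Comesa\~na, Merhav and Barni \cite{CMB} and Furon \cite{Furon} continued this work in the Gaussian case, again with limited detectors. Tondi, Merhav and Barni \cite{TMB} studied general attacks on a test between two given sources, where there is no embedder to design.

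General attacks have also been studied for multi-bit watermarking. Somekh-Baruch and Merhav treated error exponents when the decoder knows the covertext \cite{SM03}, and capacity when it does not \cite{SM04}. For the latter case, Moulin and Wang \cite{MW} obtained achievable exponents, using one codebook for each covertext type and a penalized empirical mutual information. A threshold version with a false-positive guarantee appears in \cite{WM}. These exponents involve auxiliary alphabets of unbounded size, and they are not shown there to be optimal. To our knowledge, the optimal zero-bit trade-off under general attacks has remained open.

In this paper we determine it. First, we state the result and prove its direct part, which is a zero-rate form of the scheme of \cite{MW,WM}. We also show how much is lost by limiting the detector. Then we prove the converse, together with the bound on the auxiliary alphabet. This is the main contribution, and it rests on a selection theorem which is proved in Section~\ref{sec.sel}. Finally, we treat deterministic watermarks, under strongly exchangeable attacks and under general attacks. The second of these cases was left aside in \cite{MS}. Only finite alphabets are considered.

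\section{Basic Derivation}
\label{sec.basic}

Logarithms are natural, $[n]=\{1,\ldots,n\}$, and the minimum over an empty set is $\infty$. The empirical distribution of $\bx$ is $\hat P_{\bx}$, and $T(\bz|\by)$ is a conditional type class. Empirical entropies, mutual informations and expectations carry a hat. The divergence is denoted by $\calD(\cdot\|\cdot)$, an arithmetic mean by $\avg$, and a factor bounded by a polynomial in $n$ by $\poly$. The standard estimates of the method of types \cite{CK} are used freely.

The sequences $\bx,\by,\bz$ have letters in a finite alphabet $\calA$ of size $a\ge2$. The covertext is i.i.d.\ with a probability mass function (pmf) $P_X$ that is positive on $\calA$. The distortion measures $d_e$ and $d_a$ are additive, finite, non-negative and zero on the diagonal. The levels $D_e,D_a\ge0$ are arbitrary.

A \emph{scheme} consists of a random key, independent of the covertext, and for each key value an embedder $f:\calA^n\to\calA^n$ and a region $\Lambda\subseteq\calA^n$ in which $H_1$ is accepted. The only requirement is that $d_e(\bx,f(\bx))\le nD_e$ for all $\bx$. The key may be of any size, so it includes any randomization of the embedder or the detector. Let $\calW_n(D_a)$ be the set of all channels $W_n(\bz|\by)$ that are supported on $\{d_a(\by,\bz)\le nD_a\}$. The attacker knows the scheme but not the key. Thus, with $\EE$ denoting the average over the key,
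\begin{equation}
P_{fp}=\max_{W_n\in\calW_n(D_a)}\EE\sum_{\bx}P_X(\bx)W_n(\Lambda|\bx),\qquad
P_{fn}=\max_{W_n\in\calW_n(D_a)}\EE\sum_{\bx}P_X(\bx)W_n(\Lambda^c|f(\bx)).
\end{equation}

We will need a simple \emph{rounding} procedure. Let $P$ be a pmf on $\calA^2$, and let $P'$ be close to one of its marginals. Scale down the rows (or columns) of $P$ whose mass exceeds the one prescribed by $P'$, and put the missing mass on the diagonal. The result is close to $P$, has marginal $P'$, and has no larger distortion. If $P'$ is a type, we obtain a joint type by rounding down to multiples of $1/n$ before filling the diagonal. The same can be done in the presence of a third variable.

For a pmf $Q$ on $\calA$, let
\begin{equation}
\label{Delta}
\Delta(Q)=\min\big\{\calD(P_Y\|P_X):\ P_{YZ}\text{ satisfies }P_Z=Q,\ \EE d_a(Y,Z)\le D_a\big\}.
\end{equation}
This function appears in the detector of \cite{MS}. It is finite and convex. It is lower semicontinuous by compactness and upper semicontinuous by rounding, hence continuous.

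Let $\calU=\{1,\ldots,2a^2\}$. A pmf $Q_{UXY}$ on $\calU\times\calA^2$ is \emph{admissible} if $\EE d_e(X,Y)\le D_e$. Define
\begin{align}
e(Q_{UXY},\lambda)&=\min_{\substack{P_{Z|UY}:\ \EE d_a(Y,Z)\le D_a,\\ I(U;Z)-I(U;X)+\Delta(P_Z)\le\lambda}}I(U;Z|Y),\label{smalle}\\
E(\lambda)&=\inf_{Q_X}\Big\{\calD(Q_X\|P_X)+\sup_{Q_{UY|X}:\ Q_{UXY}\text{ admissible}}e(Q_{UXY},\lambda)\Big\},\label{bigE}
\end{align}
where the variables in \eqref{smalle} have the law $Q_{UXY}P_{Z|UY}$. By compactness, $e$ is jointly lower semicontinuous.

\begin{theorem}
\label{main}
Let $\lambda>0$.
\begin{itemize}
\item[(i)] There are schemes with $P_{fp}\le e^{-n\lambda}$ for all large $n$ and $\liminf_n-\frac1n\ln P_{fn}\ge E(\lambda)$.
\item[(ii)] Every sequence of schemes with $P_{fp}\le e^{-n\lambda'}$, for some $\lambda'>\lambda$, satisfies $\limsup_n-\frac1n\ln P_{fn}\le E(\lambda)$.
\end{itemize}
\end{theorem}

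Since $E$ is non-increasing, the optimal false-negative exponent exists and equals $E(\lambda)$, except possibly at the countably many jumps of $E$. If the constraint is read as $P_{fp}\le e^{-n(\lambda-o(1))}$, as in \cite{MS}, a diagonal argument shows that the optimal exponent is the left limit $E(\lambda-)$ at every $\lambda>0$. We prove part (i) here and part (ii) in Section~\ref{sec.conv}.

\begin{proof}[Proof of part (i)]
Let $\delta_n=n^{-1/2}$. For each covertext type, choose an admissible joint type $Q=Q_{UXY}$ with this $X$-marginal that maximizes $e(Q,\lambda+2\delta_n)$. Draw $\lceil e^{n[I_Q(U;X)+\delta_n]}\rceil$ codewords independently and uniformly from the type class of $Q_U$. These codebooks are part of the key.

The embedder searches the codebook of the type of $\bx$ for the first codeword $\bu$ with $\hat P_{\bu\bx}=Q_{UX}$. It then draws $\by$ uniformly subject to $\hat P_{\bu\bx\by}=Q$. If there is no such codeword, it sets $\by=\bx$. This failure has probability at most $\exp\{-e^{\sqrt n}/\poly\}$. The detector accepts $H_1$ if a codeword $\bu$ of some codebook, with joint type $Q$, satisfies
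\begin{equation}
\label{det}
\hat I_{\bu\bz}(U;Z)-I_Q(U;X)+\Delta(\hat P_{\bz})>\lambda+2\delta_n.
\end{equation}

By the union bound, a fixed $\bz$ is accepted with probability at most $\poly e^{-n[\lambda+\delta_n-\Delta(\hat P_{\bz})]}$. If $d_a(\bx,\bz)\le nD_a$, then $\Delta(\hat P_{\bz})\le\calD(\hat P_{\bx}\|P_X)$. Since $\sum_{\bx}P_X(\bx)e^{n\calD(\hat P_{\bx}\|P_X)}\le\poly$, we get
\begin{equation}
\label{fpslack}
P_{fp}\le\poly e^{-n(\lambda+\delta_n)}.
\end{equation}

Under $H_1$, condition on the covertext type and on successful embedding. The law of $(\bu,\by)$ is invariant under permutations, and the attacker sees only $\by$. Hence, given $(\by,\bz)$, the codeword $\bu$ is uniform on $T(\bu|\by)$. Each joint type of $(\bu,\by,\bz)$ therefore has probability at most $\poly e^{-n\hat I(U;Z|Y)}$. If \eqref{det} fails, this joint type is feasible for $e(Q,\lambda+2\delta_n)$. So, apart from a superexponentially small term,
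\[
P_{fn}\le\poly\max_{Q}\exp\big\{-n[\calD(Q_X\|P_X)+e(Q,\lambda+2\delta_n)]\big\},
\]
where the maximum is over the chosen joint types. Consider a subsequence along which the maximizing covertext types converge. By rounding, every admissible pmf with the limiting $X$-marginal is a limit of admissible joint types that extend these covertext types. The lower semicontinuity of $e$ now gives (i).
\end{proof}

\section{Discussion}

\subsection{The Price of Limited Detection Resources}

Let the covertext be binary and uniform, let both distortions be Hamming, and let $D_a<D_e\le1/2$. Denote the binary entropy by $h_2$. For any $Q_X$, let $U=Y$ be the output of a binary symmetric channel with input $X$ and crossover probability $D_e$. By Fano's inequality, every $Z$ with $\EE d_a(Y,Z)\le D_a$ satisfies
\[
I(U;Z)-I(U;X)=H(Y|X)-H(Y|Z)\ge h_2(D_e)-h_2(D_a).
\]
Hence $E(\lambda)=\infty$ for all $\lambda<h_2(D_e)-h_2(D_a)$.

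Now let the detector depend only on $\hat P_{\bu\bz}$, where the watermark $\bu$ is i.i.d.\ over any fixed finite alphabet. Let the attack be the identity. With probability tending to one, $\hat P_{\bu\bx}$ is within $o(1)$ of $P_U\times P_X$. Since $h_2(t)\ge(1-|2t-1|)\ln2$, every embedder then gives $\hat H_{\bu\by}(Y|U)\ge(1-2D_e)\ln2-o(1)$. The joint type class of $(\bu,\by)$ thus has probability at least $e^{-n[2D_e\ln2+o(1)]}$ under $H_0$. It must be rejected if $\lambda>2D_e\ln2$.

For example, take $D_e=0.1$, $D_a=0.01$ and $0.139\le\lambda\le0.269$. Every scheme of the kind considered in \cite[Theorem~5]{MS} has $P_{fn}\to1$, whereas the optimal $P_{fn}$ decays faster than any exponential.

\subsection{The Attack-Free Case}

If $d_a$ is Hamming and $D_a=0$, then $Z=Y$, and $U=Y$ is optimal in \eqref{bigE}. The problem is then to cover most covertexts by balls whose centers form a set of small probability. This is the sphere-covering problem of Kontoyiannis \cite{Kon}, whose exponents were studied in \cite{KS}. The new content of Theorem~\ref{main} is the case of an active attacker.

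\subsection{The Support of the Covertext}

The positivity of $P_X$ cannot simply be dropped, because the exponent need not exist without it. Take $\calA=\{0,1\}$, $P_X(0)=1$, Hamming distortions, $D_e=1/2$, $D_a=1/4$ and any $\lambda>\ln2$. If $n\equiv2\pmod4$, a stegotext of weight $n/2$ makes both error probabilities zero. If $n\equiv0\pmod4$, every stegotext can be turned into a forgery of weight at most $n/4$. With probability at least $1-2^ne^{-n\lambda}$, the region $\Lambda$ contains no such forgery, so $P_{fn}\to1$ along these $n$.

\section{The Converse}
\label{sec.conv}

To defeat a scheme, we need one forgery that meets three constraints at once, one for the distortion and one for each kind of error. It is natural to control a weighted sum of the constraints. However, different weights may lead to unrelated forgeries, and a random choice among them meets the constraints only on the average. We avoid this by making the forgery depend almost continuously on the weights.

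\subsection{A Selection Theorem}

\begin{definition}
A map $T:(0,\infty)^{\calA}\to(0,\infty)^{\calA}$ is a \emph{mass contraction} if it is monotone, $T(tg)=tTg$ for all $t>0$, and $\sum_xTg(x)\le\sum_zg(z)$ for all $g$.
\end{definition}

Let $\Theta$ be the probability simplex in $\mathbb R^d$. Let $c_\theta:\calA^3\to\mathbb R$ and $s_\theta>0$ depend continuously on $\theta\in\Theta$, and define
\begin{equation}
\label{Tdef}
T_\theta g(x)=\max_y\Big[\sum_z\big(e^{c_\theta(x,y,z)}g(z)\big)^{-1/s_\theta}\Big]^{-s_\theta}.
\end{equation}

\begin{theorem}
\label{sel}
Suppose that every $T_\theta$ is a mass contraction, and let $\eps>0$. There is a constant $h$ such that the following holds for all large $n$. For every positive pmf $q$ on $\calA^n$ there is a positive function $p$ with $\sum_{\bx}p(\bx)\le1$ such that, for all $\bx,\by$ and every positive pmf $r$ on $\calA^n$, some map $\bz:\Theta\to\calA^n$ has these properties:
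\begin{itemize}
\item[(i)] For every $\theta\in\Theta$,
\begin{equation}
\label{selineq}
\sum_{i=1}^nc_\theta(x_i,y_i,z_i(\theta))+s_\theta\ln r(\bz(\theta))+\ln q(\bz(\theta))\le\ln p(\bx)+n\eps.
\end{equation}
\item[(ii)] Every $\theta$ has a neighborhood in which any two values of $\bz(\cdot)$ differ in at most $h$ positions.
\end{itemize}
\end{theorem}

The proof is given in Section~\ref{sec.sel}.

\subsection{Existence of a Forgery}

Call a positive pmf on $\calA^n$ \emph{$\rho$-regular} if changing one letter changes its logarithm by at most $\rho$. Its logarithm then lies in $[-n(\rho+\ln a),0]$.

\begin{lemma}
\label{forge}
Let $\Gamma$ and $\Delta'$ be continuous convex functions of pmf's on $\calA^2$ and on $\calA$, respectively. Fix $Q_{XY}$ and real numbers $\lambda,e_0$. Suppose that for every extension $Q_{UXY}$ of $Q_{XY}$ to $\calU\times\calA^2$ there is a channel $P_{Z|UY}$ with
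\begin{equation}
\label{hyp}
\Gamma(P_{YZ})\le0,\qquad I(U;Z)-I(U;X)+\Delta'(P_Z)\le\lambda,\qquad I(U;Z|Y)\le e_0.
\end{equation}
Then for all $\eps,\rho>0$ there is $\delta>0$ such that the following holds for all large $n$. Let $\calS\subseteq\calA^n$ and $f:\calS\to\calA^n$ satisfy $|\calS|\ge e^{n[H(Q_X)-\delta]}$ and $\|\hat P_{\bx f(\bx)}-Q_{XY}\|_1\le\delta$ on $\calS$. Let $q$ and $r_{\bx}$, $\bx\in\calS$, be $\rho$-regular. Then there are $\bx\in\calS$ and $\bz\in\calA^n$ such that, with $\by=f(\bx)$,
\begin{align}
\Gamma(\hat P_{\by\bz})&\le7\eps,\label{c1}\\
\tfrac1n\ln q(\bz)+\hat H_{\bz}(Z)+\Delta'(\hat P_{\bz})&\le\lambda+7\eps,\label{c2}\\
\tfrac1n\ln r_{\bx}(\bz)+\hat H_{\by\bz}(Z|Y)&\le e_0+7\eps.\label{c3}
\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1: weights.} Each of $\Gamma$ and $\Delta'$ is within $\eps$ of the maximum of finitely many of its affine minorants. Substitute these minorants in \eqref{c1} and \eqref{c2}, and move $\lambda$ and $e_0$ to the left. It then suffices to obtain $C_k(\bz)\le6\eps$ for finitely many functions
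\[
C_k(\bz)=\alpha_k\big[\tfrac1n\ln q(\bz)+\hat H_{\bz}(Z)\big]+\beta_k\big[\tfrac1n\ln r_{\bx}(\bz)+\hat H_{\by\bz}(Z|Y)\big]+\hat E_{\by\bz}b_k(Y,Z),\qquad k\in[d].
\]
Here $(\alpha_k,\beta_k)$ takes the three values $(0,0)$, $(1,0)$ and $(0,1)$. By regularity, $|C_k|\le C_0$ for a constant $C_0$, and changing a bounded number of letters of $\bz$ changes $C_k$ by $o(1)$.

Fix $\tau\in(0,1)$ with $2\tau C_0\le\eps$. For $\theta\in\Theta$, put $\tilde\theta_k=(1-\tau)\theta_k+\tau/d$ and $(\alpha,\beta,b)=\sum_k\tilde\theta_k(\alpha_k,\beta_k,b_k)$. Then $\alpha,\beta\in(0,1]$, and \eqref{hyp} implies
\begin{equation}
\label{hypw}
\alpha[I(U;Z)-I(U;X)]+\beta I(U;Z|Y)+\EE b(Y,Z)\le0.
\end{equation}

\emph{Step 2: removing the auxiliary variable.} For a small $\eta>0$, let $\Xi$ be the set of triples $\xi=(S,A,t)$ in which $S$ is a pmf on $\calA$, $A$ is a channel on $\calA$, both have entries at least $\eta/a$, and $t\in[-1/\eta,1/\eta]^{\calA^2}$. This set is compact and convex, of dimension $2a^2-1$. For a pmf $\pi$ on $\calA^2$, let
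\begin{multline*}
\Psi_\theta(\pi,\xi)=\min_V\Big\{\alpha\big[H(\pi_X)-H(Q_X)+\calD(\pi_YV\|S)\big]+\beta\calD(V\|A|\pi_Y)+\EE b(Y,Z)\Big\}\\+\langle t,\pi-Q_{XY}\rangle,
\end{multline*}
where $V$ ranges over the channels from $Y$ to $Z$, and the expectation is under $\pi\times V$. The function $\Psi$ is continuous. It is convex in $\xi$ because the divergence is jointly convex.

We claim that, if $\eta$ is small enough, then for all $\theta$, all pmf's $\pi_u$, $u\in\calU$, and every pmf $\omega$ on $\calU$,
\begin{equation}
\label{avgclaim}
\min_{\xi\in\Xi}\sum_u\omega_u\Psi_\theta(\pi_u,\xi)\le\eps.
\end{equation}
Put $\tilde Q(u,x,y)=\omega_u\pi_u(x,y)$ and $\zeta=\|\tilde Q_{XY}-Q_{XY}\|_1$. The best $t$ contributes $-\zeta/\eta$. With uniform $S$, $A$ and $V$, the other terms contribute at most $B_0=\ln a+\max_k\|b_k\|_\infty$. This settles the case $\zeta\ge\eta B_0$. Otherwise, $\tilde Q$ is within $\eta B_0$ of the extension $Q_{XY}\tilde Q_{U|XY}$. Take the channel $P_{Z|UY}$ that \eqref{hyp} provides for this extension, and use $V=P_{Z|U=u,Y}$ for $\pi_u$. Compute all quantities under $\tilde QP_{Z|UY}$, and set $S=(1-\eta)P_Z+\eta/a$ and $A=(1-\eta)P_{Z|Y}+\eta/a$. The sum in \eqref{avgclaim} is then at most
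\[
\alpha[H(X|U)-H(Q_X)+I(U;Z)]+\beta I(U;Z|Y)+\EE b(Y,Z)-2\ln(1-\eta).
\]
By \eqref{hypw} and uniform continuity, this is at most $\eps$ for small $\eta$, which proves the claim.

Fix $\theta$. By \eqref{avgclaim} and the minimax theorem, any $2a^2$ of the compact convex sets $\{\xi:\Psi_\theta(\pi,\xi)\le\eps\}$, indexed by $\pi$, have a common point. By Helly's theorem, all of them do. This common point satisfies $\max_\pi\Psi_{\theta'}(\pi,\xi)<2\eps$ for all $\theta'$ near $\theta$. A partition of unity and convexity in $\xi$ thus give a continuous map $\theta\mapsto\xi_\theta=(S,A,t)$ with
\begin{equation}
\label{dual}
\Psi_\theta(\pi,\xi_\theta)\le2\eps\qquad\text{for all $\theta$ and $\pi$.}
\end{equation}

\emph{Step 3: applying Theorem~\ref{sel}.} Define $s_\theta=\beta/\alpha$ and
\[
\alpha c_\theta(x,y,z)=b(y,z)-\alpha\ln S(z)-\beta\ln A(z|y)+t(x,y)-\langle t,Q_{XY}\rangle-\alpha H(Q_X)-2\eps.
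\]
Then \eqref{dual} says that for every $\pi$ there is a $V$ with
\begin{equation}
\label{entropic}
\EE c_\theta(X,Y,Z)-H(Z)-s_\theta H(Z|Y)+H(X)\le0.
\end{equation}
Let $g$ be a positive pmf, let $y(x)$ attain the maximum in \eqref{Tdef}, and let $\pi$ be supported on the pairs $(x,y(x))$, with masses proportional to $T_\theta g(x)$. By two uses of the non-negativity of the divergence, the left side of \eqref{entropic} is at least
\[
\EE\big[c_\theta+\ln g(Z)+s_\theta\ln V(Z|Y)\big]+H(X)\ \ge\ \EE\ln T_\theta g(X)+H(X)=\ln\sum_xT_\theta g(x).
\]
Since $T_\theta$ is monotone and homogeneous, it is a mass contraction.

Take $p$ from Theorem~\ref{sel}, choose $\bx\in\calS$ with $p(\bx)\le1/|\calS|$, and let $\bz(\cdot)$ be the map that corresponds to $\bx$, $\by=f(\bx)$ and $r_{\bx}$. Multiply \eqref{selineq} by $\alpha/n$, and use $\hat H(Z)\le-\hat E\ln S(Z)$ and $\hat H(Z|Y)\le-\hat E\ln A(Z|Y)$. This gives $\sum_k\tilde\theta_kC_k(\bz(\theta))\le3\eps+\delta(1+1/\eta)$. For small $\delta$, the choice of $\tau$ yields
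\begin{equation}
\label{walras}
\sum_k\theta_kC_k(\bz(\theta))\le5\eps\qquad\text{for all }\theta\in\Theta.
\end{equation}

\emph{Step 4: the fixed point.} Let $\Theta_k$ be the closure of $\{\theta:C_k(\bz(\theta))\le5\eps\}$. By \eqref{walras}, every $\theta$ belongs to some $\Theta_k$ with $\theta_k>0$. The Knaster--Kuratowski--Mazurkiewicz lemma \cite{KKM} states that $d$ closed sets with this property have a common point $\theta^*$. By Theorem~\ref{sel}(ii), for each $k$, the sequence $\bz(\theta^*)$ is within $h$ letters of a sequence at which $C_k\le5\eps$. Hence $C_k(\bz(\theta^*))\le6\eps$ for all $k$, when $n$ is large.
\end{proof}

\subsection{Proof of Theorem~\ref{main}(ii)}

We use a single attack, which is taken from \cite{SM03,MS}. The channel $W_n^*$ chooses uniformly among the conditional type classes $T(\bz|\by)$ that meet the distortion constraint, and then uniformly within the chosen class. Let $Q^*(\bz)=\sum_{\bx}P_X(\bx)W_n^*(\bz|\bx)$. Uniformly in the sequences,
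\begin{align}
W_n^*(\bz|\by)&\ge e^{-n[\hat H_{\by\bz}(Z|Y)+o(1)]}\qquad\text{if }d_a(\by,\bz)\le nD_a,\label{Wstar}\\
Q^*(\bz)&\ge e^{-n[\hat H_{\bz}(Z)+\Delta(\hat P_{\bz})+o(1)]}.\label{Qstar}
\end{align}
To get \eqref{Qstar}, round the minimizer in \eqref{Delta} to a joint type, and sum over the corresponding class $T(\bx|\bz)$ using \eqref{Wstar}.

Suppose that (ii) is false. Then $P_{fn}\le e^{-nE'}$ along a subsequence, for some finite $E'>E(\lambda)$. Choose $Q_X$ such that the supremum in \eqref{bigE}, call it $e_0$, satisfies $e_0<E'':=E'-\calD(Q_X\|P_X)$. Choose $\eta>0$ with $3\eta\le\min\{\lambda'-\lambda,\,E''-e_0\}$.

By Markov's inequality, there is a key value whose pair $(f,\Lambda)$ satisfies
\[
Q^*(\Lambda)\le3e^{-n\lambda'},\qquad\sum_{\bx}P_X(\bx)W_n^*(\Lambda^c|f(\bx))\le3e^{-nE'}.
\]
Take covertext types that converge to $Q_X$. At least half of the type class satisfies $W_n^*(\Lambda^c|f(\bx))\le e^{-n[E''-o(1)]}$. Let $\calS$ be a largest subset of this half on which $\hat P_{\bx f(\bx)}$ is constant. Then $|\calS|\ge e^{n[H(Q_X)-o(1)]}$. Along a further subsequence, this joint type converges to some $Q_{XY}$ with $\EE d_e(X,Y)\le D_e$. By the definition of $e_0$, hypothesis \eqref{hyp} holds with $\Gamma=\EE d_a-D_a$ and $\Delta'=\Delta$.

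Let $q^0$ be $Q^*$ conditioned on $\Lambda$, and let $r^0_{\bx}$ be $W_n^*(\cdot|f(\bx))$ conditioned on $\Lambda^c$. If a conditioning event is null, choose the pmf arbitrarily; the corresponding case below then cannot occur. Pass each of these pmf's through the memoryless channel that keeps a letter with probability $e^{-\eta}$ and otherwise draws it uniformly. The resulting pmf's satisfy $q\ge e^{-n\eta}q^0$ and $r_{\bx}\ge e^{-n\eta}r^0_{\bx}$. They are $\rho$-regular with $\rho=\ln[a/(1-e^{-\eta})]$.

Lemma~\ref{forge} gives $\bx$, $\by$ and $\bz$ with $d_a(\by,\bz)\le n(D_a+7\eps)$. The positive values of $d_a$ are bounded away from zero. Hence, by resetting $z_i=y_i$ in at most $O(\eps n)+1$ positions, we obtain $d_a(\by,\bz)\le nD_a$. If $\eps$ is small enough, regularity and uniform continuity show that the modified $\bz$ satisfies
\[
\tfrac1n\ln q(\bz)+\hat H_{\bz}(Z)+\Delta(\hat P_{\bz})\le\lambda+\eta,\qquad
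\tfrac1n\ln r_{\bx}(\bz)+\hat H_{\by\bz}(Z|Y)\le e_0+\eta.
\]
If $\bz\in\Lambda$, then by \eqref{Qstar} the first left side is at least $\lambda'-\eta-o(1)$. If $\bz\notin\Lambda$, then by \eqref{Wstar} the second left side is at least $E''-\eta-o(1)$. Both cases contradict the choice of $\eta$. \qed

\section{Proof of the Selection Theorem}
\label{sec.sel}

We turn $\bx$ into $\bz(\theta)$ one letter at a time. Along the way we track a potential that starts at $\ln p(\bx)$ and ends near $\ln q(\bz)$. The potential is designed so that several nearby intermediate sequences always have a \emph{common} good continuation. This keeps the sequences of neighboring values of $\theta$ from drifting apart.

\subsection{Preliminaries}

Fix a small $\gamma\in(0,1/2)$. The following constants do not depend on $n$, and they are chosen in the order listed.
\begin{itemize}
\item $B=\ln(a/\gamma)$, and integers $K\ge(\ln a)/\gamma$ and $L\ge(aB/\gamma)^2$.
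\item A number $\delta_0>0$ such that $\|\theta-\theta'\|_\infty\le2\delta_0$ implies $\|c_\theta-c_{\theta'}\|_\infty+B|s_\theta-s_{\theta'}|\le\gamma$, and a finite $\delta_0$-net $\Theta_0\subseteq\Theta$.
\item $\bar s=\max_\theta s_\theta$, $\bar c=\max_\theta\|c_\theta\|_\infty$ and $B'=\bar c+(\bar s+2)B$.
\item An integer $m$ with $2^d\big(2e^{-\gamma m}+e^{-\gamma^2m/(8B'^2)}\big)<1$, and $h=2dm$.
\end{itemize}
Also put $n_0=n-m\lfloor(1-\gamma)n/m\rfloor$, which lies in $[\gamma n,\gamma n+m)$, and $N_k=(2L)^{K+1-k}\lceil n^{1/3}\rceil$ for $k\in[K+1]$.

A \emph{hybrid} is a pair $w=(R,\bv)$ with $R\subseteq[n]$ and $\bv\in\calA^n$. The set $R$ consists of the positions that still hold covertext letters, and $|R|$ is the \emph{size} of $w$. For $i\in R$, the \emph{move} $(i,z)$ produces $w^{i\to z}=(R\setminus\{i\},\bv^{i\to z})$, where $\bv^{i\to z}$ is $\bv$ with $v_i$ replaced by $z$. The distance between two hybrids is the number of positions at which they differ in the letter or in membership of $R$.

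\begin{definition}
A \emph{forecaster of length $N$} assigns a pmf $\phi(\cdot|i,J,w)$ on $\calA$, with entries at least $\gamma/a$, to each $i\in[n]$, each $J\in[n]^N$ and each hybrid $w$ of a given size. This pmf is symmetric in the entries of $J$, does not depend on the letters of $\bv$ in the positions $i,J_1,\ldots,J_N$, and is uniform if $i\notin R$. Its \emph{score} is
\[
S(\phi,w)=\avg_{i\in R}\EE\ln\phi(v_i|i,J,w).
\]
\end{definition}

Here and below, the entries of the \emph{mask} $J$ are i.i.d.\ and uniform on $[n]$. We need two lemmas, whose proofs are in the Appendix. The first is a change-of-density argument in the manner of Maurey \cite{Maurey}; see \cite{Defant} for homogeneous operators. The second is a form of the progressive mixture rule, see, e.g., \cite{YB}.

\begin{lemma}
\label{fact}
Let $T$ be a mass contraction and $K\ge1$. To positive vectors $g_1,\ldots,g_K$, each of total mass at most one, one can assign positive pmf's $\pi_1,\ldots,\pi_K$ so that $\pi_k$ depends only on $g_1,\ldots,g_k$ and, pointwise,
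\[
T\big[(g_1\cdots g_K)^{1/K}\big]\le(\pi_1\cdots\pi_K)^{1/K}.
\]
\end{lemma}

\begin{lemma}
\label{agg}
Let $\calF$ be a finite family of forecasters of length $2N$. There is a forecaster $\psi$ of length $N$, which is uniform whenever $i$ is an entry of $J$, such that for all $w$,
\[
S(\psi,w)\ge\max_{\phi\in\calF}S(\phi,w)-\frac n{|R|}\Big[\frac{\ln|\calF|}N+\frac{B(2N+1)^2}n\Big].
\]
\end{lemma}

\subsection{The Potential}

The potential averages log-probabilities over masks of $K$ different lengths. This averaging was suggested by the pinning method \cite{Montanari}. Part (iii) of the next lemma is what allows nearby hybrids to share a move.

\begin{lemma}
\label{pot}
For large $n$ and every positive pmf $q$, there is a function $F$ on the hybrids of size at least $n_0$, and there are numbers $G_i(w)\in\mathbb R$ and $\bar\ell_i(w),\ell_i(z|w)\in[-B,0]$ for the hybrids of size above $n_0$, with the following properties.
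\begin{itemize}
\item[(i)] $\sum_{\bx}e^{F([n],\bx)}\le1$, and $F(w)\ge\ln q(\bv)-(n_0+N_1)\ln a$ if $|R|=n_0$.
\item[(ii)] $\avg_{i\in R}e^{G_i(w)}\le1$, and every move satisfies
\[
F(w^{i\to z})-F(w)\le G_i(w)+\ell_i(z|w)-\bar\ell_i(w)+2\gamma.
\]
\item[(iii)] Let $w^u$, $u\in[2^d]$, be hybrids of the same size as $w$ and within distance $h$ of it. For every $\theta\in\Theta_0$ and every pmf $\nu$ on $[2^d]$,
\[
\avg_{i\in R}\bar\ell_i(w)\ge\avg_{i\in R}\ln T_\theta\Big[\exp\sum_u\nu_u\ell_i(\cdot|w^u)\Big](v_i)-5\gamma.
\]
\end{itemize}
\end{lemma}

\begin{proof}
By induction on $|R|$, we construct positive pmf's $\mu_{k,J,R}$ on $\calA^n$, for $k\in[K]$ and $J\in[n]^{N_k}$. They will be symmetric in $J$ and will not depend on the letters in the positions of $J$. For $|R|=n_0$, let $\mu_{k,J,R}$ be the marginal of $q$ on the positions outside $R$ and $J$, times the uniform pmf on the other positions.

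Now let $|R|>n_0$. For $i\in R$, put
\[
\bar\mu_{k,J,R,i}(\bv)=\sum_z\mu_{k,J,R\setminus\{i\}}(\bv^{i\to z}),\qquad
\phi_k(z|i,J,w)=(1-\gamma)\frac{\mu_{k,J,R\setminus\{i\}}(\bv^{i\to z})}{\bar\mu_{k,J,R,i}(\bv)}+\frac\gamma a.
\]
For $i\notin R$, let $\phi_k$ be uniform. Then $\phi_k$ is a forecaster of length $N_k$ on the hybrids of the current size. From $\phi_1,\ldots,\phi_K$ we construct below forecasters $\psi_k$ of length $N_k$, which are uniform when $i$ is an entry of $J$. Given these, set
\begin{equation}
\label{rec}
\mu_{k,J,R}(\bv)=\avg_{i\in R}\ \bar\mu_{k,J,R,i}(\bv)\,\psi_k(v_i|i,J,w).
\end{equation}
Each term is a pmf, because neither $\bar\mu_{k,J,R,i}$ nor $\psi_k(\cdot|i,J,w)$ depends on $v_i$. Each term is symmetric in $J$ and does not depend on the letters in $J$, so the induction can continue.

With $J$ of length $N_k$ in the $k$-th term, define
\begin{align*}
F(w)&=\avg_k\EE\ln\mu_{k,J,R}(\bv),&
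G_i(w)&=\avg_k\EE\ln\frac{\bar\mu_{k,J,R,i}(\bv)\psi_k(v_i|i,J,w)}{\mu_{k,J,R}(\bv)},\\
\ell_i(z|w)&=\avg_k\EE\ln\phi_k(z|i,J,w),&
\bar\ell_i(w)&=\avg_k\EE\ln\psi_k(v_i|i,J,w).
\end{align*}
The first assertions of (i) and (ii) follow from Jensen's inequality and \eqref{rec}. The second assertions follow from the definitions and from $-\ln(1-\gamma)\le2\gamma$.

It remains to construct the $\psi_k$ and to prove (iii). A \emph{description} $\sigma$ consists of a point $\theta\in\Theta_0$, a pmf $\nu$ on $[2^d]$ with denominator $n$, and $2^d$ lists of at most $h$ edits each. An edit prescribes the letter, and the membership of $R$, at one specified position. There are only $\poly$ descriptions. Applied to $w$, the lists produce hybrids $w^u$, $u\in[2^d]$.

For each $\sigma$ and $k\in[K]$, we define a forecaster $\phi_k^\sigma$ of length $N_k/L=2N_{k+1}$. It is uniform if $i\notin R$, or if some $w^u$ differs from $w$ in size. Otherwise, take $J_1,\ldots,J_{N_1}$ i.i.d., write $J^N=(J_1,\ldots,J_N)$, and for $j\in[K]$ put
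\[
A_j(z)=\sum_u\nu_u\ln\phi_j(z|i,J^{N_j},w^u),\qquad \hat A_j(z)=\EE\big[A_j(z)\,\big|\,J^{N_j/L}\big].
\]
By Jensen's inequality, $g_j=\exp\hat A_j$ has total mass at most one. Let $\pi_1,\ldots,\pi_K$ be the pmf's that Lemma~\ref{fact} assigns to $g_1,\ldots,g_K$ for the map $T_\theta$, and set
\[
\phi_k^\sigma(\cdot|i,J,w)=(1-\gamma)\,\EE\big[\pi_k\,\big|\,J^{N_k/L}=J\big]+\gamma/a.
\]
This is a forecaster. Indeed, $\pi_k$ uses only the $\hat A_j$ with $j\le k$. Each of these is symmetric in $J^{N_k/L}$, and it does not depend on the letters of $w$ in those positions or in position $i$.

Let $\psi_1$ be uniform. For $k<K$, let $\psi_{k+1}$ be obtained from the family $\{\phi_k^\sigma\}_\sigma$ by Lemma~\ref{agg}. Since $|R|\ge\gamma n$ and $N_{k+1}$ is of order $n^{1/3}$, the loss in that lemma is $o(1)$. Scores are non-positive, and $S(\psi_1,w)=-\ln a\ge-K\gamma$. Hence, for every $\sigma$,
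\begin{equation}
\label{shift}
\avg_{i\in R}\bar\ell_i(w)=\avg_kS(\psi_k,w)\ge\avg_kS(\phi_k^\sigma,w)-\gamma-o(1).
\end{equation}
Let $\sigma$ describe the data in (iii), assuming first that $\nu$ has denominator $n$. By Jensen's inequality and Lemma~\ref{fact},
\begin{equation}
\label{usefact}
\avg_kS(\phi_k^\sigma,w)\ge\avg_{i\in R}\EE\ln T_\theta\big[\exp\avg_j\hat A_j\big](v_i)-2\gamma.
\end{equation}
Split $J^{N_j}$ into $L$ groups of equal length. The centered conditional expectations of $A_j(z)$, given the separate groups, are projections on mutually orthogonal subspaces. By symmetry they have equal variances, so Bessel's inequality gives $\mathrm{Var}\,\hat A_j(z)\le B^2/L$. Therefore $\EE\|\hat A_j-\EE A_j\|_\infty\le aB/\sqrt L\le\gamma$.

Since $T_\theta$ is monotone and homogeneous, the map $A\mapsto\ln T_\theta[e^A]$ is $1$-Lipschitz in the supremum norm. At a cost of $\gamma$, we may thus replace $\avg_j\hat A_j$ in \eqref{usefact} by $\avg_j\EE A_j=\sum_u\nu_u\ell_i(\cdot|w^u)$. Together with \eqref{shift}, this gives (iii) with a loss of $4\gamma+o(1)$. By the same Lipschitz property, rounding a general $\nu$ costs only $o(1)$.
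\end{proof}

\subsection{Common Moves}

Put $p(\bx)=e^{F([n],\bx)}$, and fix $\bx$, $\by$ and $r$. From now on, all hybrids satisfy $v_i=x_i$ for $i\in R$. Define
\[
\Phi_\theta(w)=F(w)+\sum_{i\notin R}c_\theta(x_i,y_i,v_i)+s_\theta\ln r(\bv_{R^c}),
\]
where $r(\bv_{R^c})$ is the marginal probability of the letters outside $R$.

\begin{lemma}
\label{common}
Let $n$ be large and $\theta_0\in\Theta_0$. Let $w^u=(R^u,\bv^u)$, $u\in[2^d]$, be hybrids of a common size, at least $n_0+m$, with pairwise distances at most $h$. There are $m$ moves, in distinct positions of $\bigcap_uR^u$, which together increase $\Phi_\theta(w^u)$ by at most $(11+2\bar s)\gamma m$, for all $u$ and all $\theta$ with $\|\theta-\theta_0\|_\infty\le2\delta_0$.
\end{lemma}

\begin{proof}
For $i\in R$, let $r_i(\cdot|w)$ be the conditional pmf, under $r$, of the $i$-th letter given $\bv_{R^c}$. Put $\bar r_i=(1-\gamma)r_i+\gamma/a$ and
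\[
\chi(w,i,z)=c_{\theta_0}(x_i,y_i,z)+s_{\theta_0}\ln\bar r_i(z|w)+\ell_i(z|w)-\bar\ell_i(w).
\]
Then $|\chi|\le B'$. By Lemma~\ref{pot}(ii) and the choice of $\delta_0$,
\begin{equation}
\label{incr}
\Phi_\theta(w^{i\to z})-\Phi_\theta(w)\le G_i(w)+\chi(w,i,z)+(3+2\bar s)\gamma.
\end{equation}

For positive vectors $g$ and $r'$ with $\sum_zr'(z)\le1$, we have
\[
\min_z\big[c_{\theta_0}(x,y,z)+s_{\theta_0}\ln r'(z)+\ln g(z)\big]\le\ln T_{\theta_0}g(x).
\]
Indeed, if the minimum is $M$, then $r'(z)\ge(e^{c_{\theta_0}(x,y,z)-M}g(z))^{-1/s_{\theta_0}}$ for every $z$, and we sum over $z$. Given a pmf $\nu$, apply this with $r'=\prod_u\bar r_i(\cdot|w^u)^{\nu_u}$ and $g=\exp\sum_u\nu_u\ell_i(\cdot|w^u)$. Then apply Lemma~\ref{pot}(iii) with each $w^u$ in the role of $w$. The set $R_0=\bigcap_uR^u$ differs from each $R^u$ in a bounded number of positions, and all the terms being averaged are bounded. Hence
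\[
\avg_{i\in R_0}\min_z\sum_u\nu_u\chi(w^u,i,z)\le5\gamma+o(1)\le6\gamma.
\]
By the minimax theorem, there are pmf's $V_i$, $i\in R_0$, such that
\[
\avg_{i\in R_0}\sum_zV_i(z)\chi(w^u,i,z)\le6\gamma\qquad\text{for all }u.
\]

Draw $i$ uniformly from $R_0$, draw $z$ from $V_i$, and apply the move $(i,z)$ to all the hybrids. Their pairwise distances do not increase, so this step can be carried out $m$ times, with $R_0$ and the $V_i$ recomputed each time.

Fix $u$. By Azuma's inequality, the sum of the $m$ values of $\chi$ exceeds $7\gamma m$ with probability at most $e^{-\gamma^2m/(8B'^2)}$. At each step, the conditional mean of $e^{G_i(w^u)}$ is at most $|R^u|/|R_0|=1+O(1/n)$. By Markov's inequality, the sum of the $m$ values of $G_i$ therefore exceeds $\gamma m$ with probability at most $2e^{-\gamma m}$. By the choice of $m$, some outcome avoids both events for every $u$. For this outcome, \eqref{incr} gives the assertion.
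\end{proof}

\subsection{Construction of the Forgeries}

There are $t^*=(n-n_0)/m$ stages. For stage $t$, choose a finite set of cut points in $(0,1)$, disjoint from those of the earlier stages. The points split $[0,1]$ into intervals that are closed on the left. Choose them so that each interval has length at most $\delta_0$ and contains at most one cut point from all the earlier stages together. The \emph{cells} of stage $t$ are the non-empty intersections of $\Theta$ with products of $d$ such intervals.

We attach a block of $m$ moves to every cell, stage by stage. Let $w_0(\theta)=([n],\bx)$, and let $w_t(\theta)$ be obtained from $w_{t-1}(\theta)$ by the block of the stage-$t$ cell that contains $\theta$.

Consider a cell of stage $t$. In each of the $d$ coordinates, it meets at most one earlier cut point. As $\theta$ ranges over the cell, the sequence of earlier cells that contain $\theta$ therefore takes at most $2^d$ values, and it is constant outside a set of at most $d$ stages. Hence $w_{t-1}(\theta)$ takes at most $2^d$ values, with pairwise distances at most $2dm=h$. Moreover, the whole cell is within $2\delta_0$ of some $\theta_0\in\Theta_0$. We attach to the cell the block that Lemma~\ref{common} provides for these hybrids and this $\theta_0$.

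Let $\bz(\theta)$ be the sequence of letters of $w_{t^*}(\theta)$. Since $\Phi_\theta(w_0(\theta))=\ln p(\bx)$,
\[
\Phi_\theta(w_{t^*}(\theta))\le\ln p(\bx)+(11+2\bar s)\gamma n.
\]
A marginal of $r$ is at least the probability of the full sequence. So, by Lemma~\ref{pot}(i), the left side of \eqref{selineq} exceeds $\Phi_\theta(w_{t^*}(\theta))$ by at most $n_0\bar c+(n_0+N_1)\ln a$. Part (i) of Theorem~\ref{sel} follows if $\gamma$ is chosen with $(11+2\bar s+\bar c+\ln a)\gamma<\eps$. Finally, a small box around any $\theta$ meets at most one cut point in each coordinate, so the argument of the preceding paragraph gives part (ii). \qed

\section{Deterministic Watermarks}

A deterministic watermark is part of the scheme, so the worst attack may depend on it. This is the case of a constant key.

\subsection{Strongly Exchangeable Attack Channels}

As in \cite[Sec.~6.1]{MS}, suppose first that $W_n(\bz|\by)$ must depend only on $\hat P_{\by\bz}$. Then Theorem~\ref{main} holds without a key, with the same function $E(\lambda)$. The converse used only $W_n^*$, which is such a channel. For the direct part, fix a key value for which both error probabilities under $W_n^*$ are at most three times their means. Every strongly exchangeable channel in $\calW_n(D_a)$ satisfies $W_n(\bz|\by)\le1/|T(\bz|\by)|$, and hence $W_n\le\poly W_n^*$. The slack in \eqref{fpslack} absorbs this factor.

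\subsection{General Attack Channels}

Under general attacks, a false negative occurs whenever some permitted forgery of $f(\bx)$ lies outside $\Lambda$. A false positive occurs whenever the covertext belongs to
\[
\Lambda^+=\{\tilde{\bx}:\ d_a(\tilde{\bx},\bz)\le nD_a\text{ for some }\bz\in\Lambda\}.
\]
The function
\[
\Gamma_2(P_{Y\tilde X})=\min_{P_{Z|Y\tilde X}}\max\big\{\EE d_a(Y,Z),\,\EE d_a(\tilde X,Z)\big\}-D_a
\]
is continuous and convex. Define
\begin{align}
\lambda_0(Q_X)&=\sup_{Q_{UY|X}:\ Q_{UXY}\text{ admissible}}\ \ \min_{P_{\tilde X|UY}:\ \Gamma_2(P_{Y\tilde X})\le0}\big[I(U;\tilde X)-I(U;X)+\calD(P_{\tilde X}\|P_X)\big],\label{lam0}\\
E_{det}(\lambda)&=\inf\{\calD(Q_X\|P_X):\ \lambda_0(Q_X)\le\lambda\}.
\end{align}

\begin{theorem}
For schemes with a constant key and attacks in $\calW_n(D_a)$, both parts of Theorem~\ref{main} hold with $E_{det}$ in place of $E$.
\end{theorem}

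\begin{proof}
For each covertext type, choose an admissible joint type $Q$ that maximizes the inner minimum in \eqref{lam0}. Call the covertext type good if this minimum exceeds $\lambda+2\delta_n$. The embedding failure probability in Section~\ref{sec.basic} is superexponentially small, so some codebook of the size used there serves the whole type class. Fix such a codebook for each good type, and fix for each $\bx$ of that type a codeword $\bu$ and a stegotext $\by$ with $\hat P_{\bu\bx\by}=Q$. Let $\Lambda$ consist of all permitted forgeries of these stegotexts. Leave the other covertexts unchanged.

If $\tilde{\bx}\in\Lambda^+$, then $\Gamma_2(\hat P_{\by\tilde{\bx}})\le0$ for one of these stegotexts. Its codeword therefore satisfies
\[
\hat I_{\bu\tilde{\bx}}(U;\tilde X)+\calD(\hat P_{\tilde{\bx}}\|P_X)>\lambda+I_Q(U;X)+2\delta_n.
\]
The union bound over the codewords gives \eqref{fpslack}. False negatives occur only for types that are not good. By rounding and lower semicontinuity, every limit of such types satisfies $\lambda_0(Q_X)\le\lambda$. This proves part (i).

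If part (ii) fails, there are $Q_X$ with $\lambda_0(Q_X)\le\lambda$ and $E'>\calD(Q_X\|P_X)$ such that $P_{fn}\le e^{-nE'}$ along a subsequence. Take types that converge to $Q_X$. For at least half of the type class, all permitted forgeries of $f(\bx)$ lie in $\Lambda$. Choose $\calS$ within this half, and $Q_{XY}$, as in the proof of Theorem~\ref{main}(ii). Let $\eta=(\lambda'-\lambda)/3$, and obtain $q$ as in that proof, from $P_X$ conditioned on $\Lambda^+$.

Apply Lemma~\ref{forge} with $\tilde X$ in the role of $Z$, and with $\Gamma=\Gamma_2$, $\Delta'=\calD(\cdot\|P_X)$, $e_0=\ln a$ and uniform $r_{\bx}$. We obtain $\by=f(\bx)$ and $\tilde{\bx}$ with $\Gamma_2(\hat P_{\by\tilde{\bx}})\le7\eps$. Hence some $\bz$ has both $d_a(\by,\bz)$ and $d_a(\tilde{\bx},\bz)$ at most $n(D_a+7\eps)+O(1)$. Setting $\tilde x_i=z_i=y_i$ in $O(\eps n)+O(1)$ positions brings both down to at most $nD_a$. Then $\bz\in\Lambda$, so $\tilde{\bx}\in\Lambda^+$ and
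\[
\tfrac1n\ln q(\tilde{\bx})+\hat H_{\tilde{\bx}}(\tilde X)+\calD(\hat P_{\tilde{\bx}}\|P_X)\ge\lambda'-\eta.
\]
For small $\eps$, \eqref{c2} and regularity bound the same quantity by $\lambda+\eta$, which is a contradiction.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{fact}]
We use induction on $K$. For $K=1$, let $\pi_1$ be $Tg_1$, normalized. For $K>1$, put $t=K/(K-1)$, fix $g_1$, and write $\tilde g=g_1^{1/K}g^{1/t}$ for every positive vector $g$. We claim that there is a positive pmf $\pi_1$ with
\begin{equation}
\label{density}
\sum_x\big(T\tilde g(x)\big)^t\pi_1(x)^{1-t}\le1\qquad\text{for all positive pmf's }g.
\end{equation}
Given the claim, $T'g=(T\tilde g)^t\pi_1^{1-t}$ is a mass contraction that depends only on $T$ and $g_1$. Apply the induction hypothesis to $T'$ and $g_2,\ldots,g_K$. For $g=(g_2\cdots g_K)^{1/(K-1)}$, we get
\[
T\big[(g_1\cdots g_K)^{1/K}\big]=\pi_1^{1/K}(T'g)^{1/t}\le(\pi_1\cdots\pi_K)^{1/K}.
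\]

To prove the claim, note that the left side of \eqref{density} is convex in $\pi_1$ and has compact sublevel sets in the open simplex. By the separation theorem and compactness, it suffices to satisfy each finite convex combination of these inequalities separately. Let the combination have positive weights $\omega_j$ and pmf's $g^{(j)}$, and put
\[
b(x)=\Big[\sum_j\omega_j\big(T\tilde g^{(j)}(x)\big)^t\Big]^{1/t}.
\]
For $\pi_1$ proportional to $b$, the combination equals $(\sum_xb(x))^t$. We must show that $\sum_xb(x)\le1$.

Let $\xi_j$ be i.i.d.\ with $\Pr\{\xi_j\le u\}=\exp(-u^{-t})$ for $u>0$. Their mean is finite, since $t>1$. For positive numbers $a_j$, the variable $\max_ja_j\xi_j$ has the law of $(\sum_ja_j^t)^{1/t}\xi_1$. By monotonicity and homogeneity,
\[
\max_j\xi_j\omega_j^{1/t}\,T\tilde g^{(j)}\le T\Big[\max_j\xi_j\omega_j^{1/t}\,\tilde g^{(j)}\Big].
\]
Sum over $x$, use the mass inequality, take expectations and divide by $\EE\xi_1$. The result is
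\[
\sum_xb(x)\le\sum_zg_1(z)^{1/K}\Big[\sum_j\omega_jg^{(j)}(z)\Big]^{1/t}\le1,
\]
where the last step is H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{agg}]
Let $I_0,\ldots,I_{2N}$ be i.i.d.\ and uniform on $[n]$. For $\phi\in\calF$ and $0\le t<N$, put $\phi^{(t)}=\phi(\cdot|I_t,(I_j)_{j\ne t},w)$. None of these pmf's depends on the letters in the positions $I_0,\ldots,I_{2N}$. Let $\psi^{(t)}$ be the mixture of the $\phi^{(t)}$, $\phi\in\calF$, with weights proportional to $\prod_{j<t}\phi^{(j)}(v_{I_j})$. By telescoping,
\[
\prod_{t<N}\psi^{(t)}(v_{I_t})=\avg_{\phi\in\calF}\prod_{t<N}\phi^{(t)}(v_{I_t}).
\]
Therefore, for each $\phi\in\calF$,
\begin{equation}
\label{regret}
\avg_{t<N}\EE\ln\psi^{(t)}(v_{I_t})\ge\EE\ln\phi^{(0)}(v_{I_0})-\frac{\ln|\calF|}N.
\end{equation}
Redefine $\psi^{(t)}$ to be uniform when two of the $I_j$ coincide. This lowers the left side of \eqref{regret} by at most $B(2N+1)^2/n$. After the change, $\psi^{(t)}$ does not depend on the letters in the positions $I_t,I_{N+1},\ldots,I_{2N}$. Hence
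\[
\psi(\cdot|i,J,w)=\avg_{t<N}\EE\big[\psi^{(t)}\,\big|\,I_t=i,\ (I_{N+1},\ldots,I_{2N})=J\big]
\]
is a forecaster of length $N$, and it is uniform when $i$ is an entry of $J$. By Jensen's inequality, $\avg_{i\in[n]}\EE\ln\psi(v_i|i,J,w)$ is at least the modified left side of \eqref{regret}. The positions outside $R$ contribute $-\ln a$ for both $\psi$ and $\phi$. Cancelling these contributions and multiplying by $n/|R|$ completes the proof.
\end{proof}

\end{document}
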